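\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm,xspace}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\ensuremath{\mathscr{F}}\xspace}
\newcommand{\bbD}{\ensuremath{\mathbb{D}}\xspace}
\newcommand{\bbF}{\ensuremath{\mathbb{F}}\xspace}
\newcommand{\bbK}{\ensuremath{\mathbb{K}}\xspace}
\newcommand{\bG}{\ensuremath{\mathbf{G}}\xspace}
\newcommand{\Cat}{\ensuremath{\mathbf{Cat}}\xspace}
\newcommand{\bbAlg}{\text{-}\mathbb{A}\mathrm{lg}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\fbar}{\overline{f}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\thbar}{\overline{\theta}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\ob}{ob}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
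\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Rectification of cones and rigged limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Shulman proved that the limits which lift, for every 2-monad, to the algebras and their lax, colax, or pseudo morphisms are exactly those with a ``rigged'' weight. We give a short direct proof of their theorem. We show that a weight is rigged just when it is generated by its tight elements and every weak cone can be corrected to a strict one without changing its tight legs. Such corrections are automatically unique and universal, and these two properties yield the algebra structure on the limit and its universal property. For the converse one 2-monad suffices: the one on $\Cat\times\Cat$ whose algebras are functors.
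\end{abstract}

\section{Introduction}
\label{sec:introduction}

The reason that limits lift to the algebras for an ordinary monad $T$ is very simple. If $\pi$ is a limit cone with vertex $L$ over a diagram of algebras, then applying $T$ to $\pi$ and composing with the actions gives a cone with vertex $TL$, and hence an action $TL\to L$. When $T$ is a 2-monad and the diagram consists of lax or pseudo morphisms, the same recipe gives only a \emph{weak} cone, which commutes up to 2-cells, and the limit may fail to lift.

Many limits lift nonetheless. Blackwell, Kelly, and Power~\cite{bkp} treated products, inserters, and equifiers of pseudo morphisms. Lack~\cite{lack:lax} treated oplax limits of lax morphisms, as well as several limits in which part of the diagram is required to be strict. The complete answer is due to Lack and Shulman~\cite{ls}. They combined the strict and the weak morphisms into one \emph{\sF-category} $T\bbAlg_w$, where $w$ is $l$, $c$, or $p$ for lax, colax, or pseudo. They then proved that $\Phi$-weighted limits lift to $T\bbAlg_w$ for all 2-monads, or equally for all \sF-monads, if and only if $\Phi$ is \emph{$w$-rigged}. This means that $\Phi$ is a coalgebra for a comonad $Q$ which classifies weak transformations, and satisfies a surjectivity condition. For a recent application of the theorem see~\cite{ko}.

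The proof of sufficiency in~\cite[\S5]{ls} first reduces to a complete base. It obtains the action on $L$ from a distributive law and a morphism of monads, proves the universal property for the weight $Q\Phi$ by comparing two descent objects, and passes to $\Phi$ by means of a pullback. A longer alternative, in the appendix there, uses a bicategory of profunctors. Necessity is proved by lifting colimits to the coalgebras for two comonads on the \sF-category of weights, and a further argument compares 2-monads with \sF-monads. We know of no other proof of the full theorem.

The proof given here needs none of these steps. Call a modification from a weak cone to a strict one a \textbf{rectification} if it is the identity on the tight legs. We show in \S\ref{sec:rect} that, in the presence of the surjectivity condition, being a $Q$-coalgebra amounts to the existence of rectifications, and that these are then unique and universal. The ordinary argument can now be repeated (\S\ref{sec:lifting}). Rectifying the weak cone with vertex $TL$ gives the action on $L$ and the weak morphism structures on the projections. Uniqueness gives all their axioms, and universality gives the universal property of the limit.

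For the converse (\S\ref{sec:converse}) we observe that a weak transformation $\Phi\lto\Psi$ is itself a diagram of algebras, for the 2-monad on $\Cat\times\Cat$ whose algebras are functors. Its lifted $\Phi$-weighted limit is a functor $\Nat(\Phi,\Phi)\to\Nat(\Phi,\Psi)$, and evaluating at $1_\Phi$ produces a rectification. We thus obtain slightly more than the original theorem: a single 2-monad, independent of the weight, detects whether a weight is rigged. We also find that the coassociativity axiom in the definition of a rigged weight is redundant.

Several ingredients have antecedents. That pseudo morphisms out of a flexible algebra can be replaced by strict ones goes back to~\cite[\S4]{bkp}. Bourke and Garner~\cite{bg} characterize PIE weights by the way in which pseudocones can be replaced by strict cones, and also by the functoriality of the limit in pseudonatural transformations; these results are 2-categorical relatives of our Theorems~\ref{thm:rigged} and~\ref{thm:converse}. An adjunction between strict and partly lax cones occurs, for objects of monoids, in~\cite{sz}. Closest to \S\ref{sec:lifting} are Szyld's direct proofs~\cite{szyld:general,szyld:pie} that certain conical weak limits lift. In~\cite{szyld:pie} he modifies the weak cone with vertex $TL$ along invertible 2-cells, using the initial objects which a PIE shape provides, and checks axioms on a jointly monic family of projections. For a general rigged weight neither the initial objects nor the inverses are available, and Proposition~\ref{prop:universal} takes their place. From~\cite{ls} we assume only the definitions; where we adapt an argument found there, we say so and give it in full.

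\section{\sF-categorical preliminaries}
\label{sec:prelim}

This section recalls, in elementary form, the definitions from~\cite{ls} which enter into the statement of the theorem. We write $\circ$ for vertical composition, and a dot or juxtaposition for horizontal composition.

\subsection{Weights and limits}
\label{sec:weights}

An \textbf{\sF-category} is a 2-category with a class of \textbf{tight} morphisms which contains the identities and is closed under composition. A 2-category is regarded as an \sF-category by making every morphism tight. An \textbf{\sF-functor} is a 2-functor which preserves tightness, and an \textbf{\sF-monad} is a 2-monad $(T,\mu,\eta)$ such that $T$ is an \sF-functor and $\mu$ and $\eta$ have tight components.

Throughout, \bbD is a small \sF-category. A \textbf{weight} $\Phi\colon\bbD\to\bbF$ is a 2-functor $\Phi\colon\bbD\to\Cat$ together with a set of \textbf{tight} objects in each $\Phi D$, preserved by $\Phi u$ whenever $u$ is tight. We call an object $x$ of some $\Phi D$ an \textbf{element} of $\Phi$, and abbreviate $(\Phi u)(x)$ to $ux$; likewise for morphisms of $\Phi D$.

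A \textbf{cone} with vertex $X$ over an \sF-functor $G\colon\bbD\to\bbK$ is a 2-natural transformation $\theta\colon\Phi\to\bbK(X,G-)$ of \Cat-valued 2-functors. It has a leg $\theta_x\colon X\to GD$ for each $x\in\Phi D$, and is called tight if $\theta_x$ is tight for each tight $x$. A cone $\pi$ with vertex $L$ is a \textbf{limit} if, for every $X$,
\begin{itemize}
\item[(L1)] $f\mapsto\pi f$ is an isomorphism from $\bbK(X,L)$ to the category of cones with vertex $X$ and modifications; and
\item[(L2)] $f\colon X\to L$ is tight if and only if $\pi_xf$ is tight for every tight $x$.
\end{itemize}
In particular $\pi$ is a tight cone. An \sF-functor $U$ \textbf{lifts} $\Phi$-weighted limits if, whenever $UG$ has one, $G$ has one and $U$ preserves it. It \textbf{creates} them if, in addition, every tight cone which $U$ sends to a limit is a limit.

\subsection{Weak morphisms of algebras}
\label{sec:algebras}

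Let $T$ be an \sF-monad on \bbK. A \textbf{$T$-algebra} is a strict algebra $(A,a)$ whose action $a\colon TA\to A$ is tight. A \textbf{lax morphism} $(A,a)\to(B,b)$ is a morphism $f\colon A\to B$ with a 2-cell $\fbar\colon b.Tf\To f.a$ such that
\begin{equation}\label{eq:lax}
\fbar.\eta_A=1_f,\qquad \fbar.\mu_A=(\fbar.Ta)\circ(b.T\fbar).
\end{equation}
The composite of $(f,\fbar)$ followed by $(h,\overline h)$ is $hf$ with the 2-cell $(h.\fbar)\circ(\overline h.Tf)$. A \textbf{$T$-transformation} $(f,\fbar)\To(f',\fbar')$ is a 2-cell $\alpha\colon f\To f'$ such that
\begin{equation}\label{eq:transf}
\fbar'\circ(b.T\alpha)=(\alpha.a)\circ\fbar.
\end{equation}
These data form an \sF-category $T\bbAlg_l$, in which $(f,\fbar)$ is tight when $f$ is tight and $\fbar$ is an identity. Requiring $\fbar$ to be invertible gives $T\bbAlg_p$, and reversing it gives $T\bbAlg_c$.

The forgetful \sF-functor $U_w\colon T\bbAlg_w\to\bbK$ creates whatever limits it lifts. Indeed, a tight cone lying over a limit factors through the lifted limit by a tight morphism $(f,1)$ for which $f$ has a tight inverse, and then $(f^{-1},1)$ is a tight inverse of $(f,1)$.

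\subsection{Weak transformations}
\label{sec:weak}

Let $F$ and $G$ be parallel 2-functors with domain \bbD. When $w=l$, a \textbf{weak transformation} $\sigma\colon F\lto G$ means an oplax natural transformation which is strict on tight morphisms. Thus it has components $\sigma_D\colon FD\to GD$ and, for $u\colon D\to E$, 2-cells $\sigma_u\colon\sigma_E.Fu\To Gu.\sigma_D$ which are natural in $u$, are identities for tight $u$, and satisfy $\sigma_{vu}=(Gv.\sigma_u)\circ(\sigma_v.Fu)$. When $w=p$ the $\sigma_u$ are required to be invertible, and when $w=c$ they are reversed. In each case 2-functors, weak transformations, and modifications form a 2-category. We call $\sigma$ \textbf{strict} if all the $\sigma_u$ are identities.

Let $w$ be $l$ or $p$, and let $\Psi\colon\bbD\to\Cat$ be a 2-functor. For $\sigma\colon\Phi\lto\Psi$ we write $\sigma_x$ for $\sigma_D(x)$, and $\sigma_{u,x}\colon\sigma_{ux}\to u\sigma_x$ for the components of $\sigma_u$. If $\theta$ is strict, then a modification $m\colon\sigma\to\theta$ is a family of morphisms $m_x\colon\sigma_x\to\theta_x$, natural in $x\in\Phi D$, such that
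\begin{equation}\label{eq:modif}
m_{ux}=um_x\circ\sigma_{u,x}.
\end{equation}
We write $\Nat(\Phi,\Psi)$ for the category of strict transformations $\Phi\to\Psi$ and modifications.

\subsection{Rigged weights}
\label{sec:rigged}

The \textbf{weak transformation classifier} of $\Phi$ is a 2-functor $Q\Phi\colon\bbD\to\Cat$ with a weak transformation $p\colon\Phi\lto Q\Phi$, composition with which is an isomorphism from $\Nat(Q\Phi,\Psi)$ to the category of weak transformations $\Phi\lto\Psi$ and modifications, for every $\Psi$. It is constructed as a codescent object~\cite{lack:codescent}, but we shall use only its universal property. We write $\sigma\mapsto\widehat\sigma$ for the inverse isomorphism.

Taking the tight elements of $Q\Phi$ to be the $p_x$ with $x$ tight, we obtain the comonad on weights which is called $\mathcal{Q}_{\bar w}$ in~\cite[\S4.2]{ls}. Write $p'\colon Q\Phi\lto QQ\Phi$ for the universal weak transformation out of $Q\Phi$. The counit $q$, the comultiplication $\delta$, and the image $Qs$ of a strict $s\colon\Phi\to Q\Phi$ are the strict transformations determined by
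\[ qp=1,\qquad \delta p=p'p,\qquad Qs.p=p's. \]
By a \textbf{tight section} of $q$ we mean a strict $s\colon\Phi\to Q\Phi$ which preserves tight elements and satisfies $qs=1$. Since $qp=1$, a section $s$ preserves tight elements just when $s_x=p_x$ for all tight $x$. A \textbf{$Q$-coalgebra} structure on $\Phi$ is a tight section which is coassociative, meaning that $\delta s=Qs.s$.

\begin{defn}\label{def:rigged}
A weight is \textbf{tightly generated} if each of its elements has the form $ux$, where $x$ is a tight element and $u$ is any morphism of \bbD. It is \textbf{$w$-rigged} if it is tightly generated and admits a $Q$-coalgebra structure.
\end{defn}

In~\cite[\S5.1]{ls} the first condition is expressed by saying that the canonical map $\Lan_J\Phi_\tau\to\Phi$ is pointwise surjective on objects, where $\Phi_\tau$ is the tight part of $\Phi$ and $J$ is the inclusion of the tight part of \bbD. This is the same condition, since the objects of the Kan extension are classes of pairs $(u,x)$ with $x$ tight, and the map sends $(u,x)$ to $ux$.

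\begin{rmk}\label{rmk:duality}
Reverse the 2-cells of \bbD and \bbK, and replace each category $\Phi D$ by its opposite. This respects limits and tight generation, while it interchanges lax with colax morphisms, and lax with oplax transformations and hence their classifiers. The case $w=c$ of the theorem therefore follows from the case $w=l$. Until Theorem~\ref{thm:main} we assume that $w$ is $l$ or $p$.
\end{rmk}

\section{Rectifications}
\label{sec:rect}

The purpose of this section is to restate Definition~\ref{def:rigged} without mention of $Q$. Tight generation will mostly be used through the following observation.

\begin{lem}\label{lem:rigid}
Let $\Phi$ be tightly generated and let $\theta,\kappa\colon\Phi\to\Psi$ be strict. A modification $m\colon\theta\to\kappa$ is determined by its components at tight elements. If these are identities, then $\theta=\kappa$ and $m=1$.
\end{lem}
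\begin{proof}
By~\eqref{eq:modif} we have $m_{ux}=um_x$. This proves the first claim. In the second, it shows that all components of $m$ are identities; so $\theta$ and $\kappa$ agree on objects and, by naturality of $m$, on morphisms.
\end{proof}

\begin{defn}\label{def:rect}
A \textbf{rectification} of $\sigma\colon\Phi\lto\Psi$ is a strict transformation $\theta\colon\Phi\to\Psi$ together with a modification $r\colon\sigma\to\theta$ such that $r_x$ is an identity for every tight $x$.
\end{defn}

If $r$ is a rectification of $\sigma$ and $h\colon\Psi\to\Psi'$ is strict, then $hr$ is a rectification of $h\sigma$. Note also that~\eqref{eq:modif} gives $r_{ux}=\sigma_{u,x}$ for tight $x$. Thus if $w=p$ and $\Phi$ is tightly generated, every rectification is invertible.

\begin{eg}
Let \bbD be a parallel pair $u,v\colon D\rightrightarrows E$, and let $\Phi$ be the weight for inserters, with $\Phi D=\{x\}$ and $\Phi E=\{ux\to vx\}$. Take $x$ to be tight, and $ux$ also if $u$ is tight. A weak transformation out of $\Phi$ gives a zigzag
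\[ u\sigma_x\xleftarrow{\ \sigma_{u,x}\ }\sigma_{ux}\longrightarrow\sigma_{vx}\xrightarrow{\ \sigma_{v,x}\ }v\sigma_x, \]
and to rectify it we need a compatible morphism $u\sigma_x\to v\sigma_x$. There is one if $\sigma_{u,x}$ is invertible, as it is when $w=p$ or when $u$ is tight. Inserters are lifted under these hypotheses in~\cite{bkp} and~\cite{lack:lax} respectively.
\end{eg}

\begin{prop}\label{prop:universal}
Let $\Phi$ be tightly generated, and suppose that $p\colon\Phi\lto Q\Phi$ has a rectification $t\colon p\to s$. Then:
\begin{enumerate}
\item $s$ is a tight section of $q$;\label{item:section}
\item every $\sigma\colon\Phi\lto\Psi$ has exactly one rectification $r\colon\sigma\to\theta$;\label{item:unique}
\item every modification $m\colon\sigma\to\kappa$ with $\kappa$ strict is equal to $n\circ r$ for a unique modification $n\colon\theta\to\kappa$.\label{item:univ}
\end{enumerate}
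\end{prop}
\begin{proof}
By Lemma~\ref{lem:rigid}, $qt\colon 1\to qs$ is an identity. As $s_x=p_x$ for tight $x$, this gives~\ref{item:section}.

Given $\sigma$, we have the rectification $r=\widehat\sigma t\colon\sigma\to\widehat\sigma s$. A modification $m\colon\sigma\to\kappa$ corresponds to some $\widehat m\colon\widehat\sigma\to\kappa q$. Put $n=\widehat ms\colon\widehat\sigma s\to\kappa$. By the interchange law,
\[ n\circ r=(\widehat ms)\circ(\widehat\sigma t)=(\kappa qt)\circ(\widehat mp)=m. \]
Any $n$ with $n\circ r=m$ satisfies $n_x=m_x$ for tight $x$, so it is unique by Lemma~\ref{lem:rigid}. If $m$ is itself a rectification, the same lemma shows that $n$ is an identity, so that $m=r$. This proves~\ref{item:unique} and~\ref{item:univ}.
\end{proof}

Next we prove a converse to part~\ref{item:section}. The method is the limit-of-an-arrow argument of~\cite[\S4]{bkp} and~\cite[\S2.4]{ls}, which here needs only an ordinary comma category. The resulting 2-cell $p\to s$ also appears in~\cite[\S6.1]{ls}, where it is introduced after the lifting theorem in order to study the possible tight parts of a coalgebra.

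\begin{lem}\label{lem:comma}
If $s$ is a tight section of $q$, then there is a rectification $p\to s$.
\end{lem}
\begin{proof}
Let $CD$ be the comma category whose objects are triples $(x,y,\alpha)$ with $x\in\Phi D$, $y\in(Q\Phi)D$, and $\alpha\colon p_x\to y$. Put
\[ u(x,y,\alpha)=(ux,\;uy,\;u\alpha\circ p_{u,x}). \]
Let $u$ act componentwise on morphisms, and let the 2-cells of \bbD act componentwise as well. The axioms for the weak transformation $p$ make $C$ a 2-functor. The projections $P_1\colon C\to\Phi$ and $P_2\colon C\to Q\Phi$ are strict, and by~\eqref{eq:modif} the morphisms $\alpha$ form a modification $\lambda\colon pP_1\to P_2$.

Define $d\colon\Phi\lto C$ by $d_x=(x,p_x,1)$ and $d_{u,x}=(1,p_{u,x})$. The axioms for a weak transformation hold because $P_1d=1$ and $P_2d=p$, and the projections are jointly faithful. These two equations also give $P_1\widehat d=q$ and $P_2\widehat d=1$. Hence $\lambda\widehat ds$ is a modification from $pqs=p$ to $s$. For tight $x$ we have $\widehat d(s_x)=\widehat d(p_x)=d_x$, at which $\lambda$ is an identity.
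\end{proof}

\begin{thm}\label{thm:rigged}
For a tightly generated weight $\Phi$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is $w$-rigged.\label{item:r1}
\item $q\colon Q\Phi\to\Phi$ has a tight section.\label{item:r2}
\item Every weak transformation out of $\Phi$ has a rectification.\label{item:r3}
\end{enumerate}
\end{thm}
\begin{proof}
Condition~\ref{item:r1} contains~\ref{item:r2}, which implies~\ref{item:r3} by Lemma~\ref{lem:comma} and Proposition~\ref{prop:universal}. Assume~\ref{item:r3}, and let $t\colon p\to s$ be a rectification. By Proposition~\ref{prop:universal}, $s$ is a tight section, and the two rectifications
\[ p'p=\delta p\xrightarrow{\ \delta t\ }\delta s
\qquad\text{and}\qquad
p'p\xrightarrow{\ p't\ }p's=Qs.p\xrightarrow{\ Qs.t\ }Qs.s \]
of $p'p$ coincide. In particular $\delta s=Qs.s$, so~\ref{item:r1} holds.
\end{proof}

\section{The limits that lift}
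\label{sec:main}

We now relate rectifications to limits of algebras, taking the two directions in turn. The comonad $Q$ plays no further part.

\subsection{From rectifications to limits}
\label{sec:lifting}

Let $T$ be an \sF-monad on an arbitrary \sF-category \bbK, and let $\bG\colon\bbD\to T\bbAlg_w$ be an \sF-functor. Write $G=U_w\bG$, with $\bG D=(GD,g_D)$ and $\bG u=(Gu,g_u)$. Since \bG is an \sF-functor, the $g_D$ and $g_u$ form a weak transformation $g\colon TG\lto G$. The algebra axioms and~\eqref{eq:lax} say that $g.\eta G=1$ and $g.\mu G=g.Tg$ as weak transformations.

By a \textbf{weak cone} with vertex $X$ we mean a weak transformation $\sigma\colon\Phi\lto\bbK(X,G-)$. It gives rise to a weak cone $\sigma^+$ with vertex $TX$, namely the composite
\[ \Phi\overset{\sigma}{\lto}\bbK(X,G-)\xrightarrow{\ T\ }\bbK(TX,TG-)\overset{g_*}{\lto}\bbK(TX,G-). \]
Explicitly,
\[ \sigma^+_x=g_D.T\sigma_x,\qquad \sigma^+_{u,x}=(g_u.T\sigma_x)\circ(g_E.T\sigma_{u,x}). \]
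In the same way a modification $m$ gives a modification $m^+$ with $m^+_x=g_D.Tm_x$. The functoriality of $T$, the 2-naturality of $\eta$ and $\mu$, and the two equations for $g$ give
\begin{equation}\label{eq:plus}
(\sigma h)^+=\sigma^+.Th,\qquad \sigma^+.\eta_X=\sigma,\qquad \sigma^+.\mu_X=\sigma^{++},
\end{equation}
where $h$ is any morphism with codomain $X$.

\begin{lem}\label{lem:cones}
A cone over \bG with vertex $(A,a)$ amounts to a cone $\theta$ over $G$ with vertex $A$ and a modification $\thbar\colon\theta^+\to\theta a$, invertible if $w=p$, such that
\begin{equation}\label{eq:cone}
\thbar.\eta_A=1_\theta,\qquad \thbar.\mu_A=(\thbar.Ta)\circ\thbar{}^+.
\end{equation}
\end{lem}
\begin{proof}
The legs of a cone over \bG are pairs $(\theta_x,\thbar_x)$ with $\thbar_x\colon g_D.T\theta_x\To\theta_x.a$, and~\eqref{eq:cone} is~\eqref{eq:lax} for each leg. Naturality of $\thbar_x$ in $x$ says that $\theta$ sends the morphisms of $\Phi D$ to $T$-transformations. Equation~\eqref{eq:modif} reads $\thbar_{ux}=(Gu.\thbar_x)\circ(g_u.T\theta_x)$, and so says that the leg at $ux$ is the leg at $x$ followed by $\bG u$. The remaining conditions on a cone are equations between underlying morphisms and 2-cells in \bbK, and say that $\theta$ is a cone.
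\end{proof}

\begin{thm}\label{thm:lifting}
Let $\Phi$ be $w$-rigged. Then $U_w\colon T\bbAlg_w\to\bbK$ creates $\Phi$-weighted limits.
\end{thm}
\begin{proof}
By \S\ref{sec:algebras} it is enough to lift a given limit cone $\pi$ over $G$, with vertex $L$. By Theorem~\ref{thm:rigged} we may use Proposition~\ref{prop:universal}. Also, (L1) and Lemma~\ref{lem:rigid} give:
\begin{itemize}
\item[$(*)$] Whiskering with the $\pi_x$, for $x$ tight, jointly detects whether two parallel 2-cells are equal, and whether a 2-cell is an identity.
\end{itemize}

\textbf{Step 1: the algebra and the cone.}
By (L1), the rectification of $\pi^+$ has the form
\[ \pibar\colon\pi^+\to\pi\ell \]
for a unique $\ell\colon TL\to L$. For tight $x$ the morphism $\pi_x\ell=g_D.T\pi_x$ is tight, so $\ell$ is tight by (L2). By~\eqref{eq:plus}, both $\pibar.\eta_L$ and $1_\pi$ are rectifications of $\pi$, while both
\[ \pi^{++}\xrightarrow{\ \pibar.\mu_L\ }\pi\ell\mu_L
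\qquad\text{and}\qquad
\pi^{++}\xrightarrow{\ \pibar^+\ }\pi^+.T\ell\xrightarrow{\ \pibar.T\ell\ }\pi\ell.T\ell \]
are rectifications of $\pi^{++}$. In each case the two are equal, by Proposition~\ref{prop:universal}\ref{item:unique}. Comparing their codomains and using (L1), we find that $\ell\eta_L=1$ and $\ell\mu_L=\ell.T\ell$. Comparing the modifications themselves, we obtain~\eqref{eq:cone} for $\pibar$, which is invertible if $w=p$. Thus $(L,\ell)$ is a $T$-algebra and $(\pi,\pibar)$ is a cone over \bG. It is a tight cone, since $\pibar$ is a rectification.

\textbf{Step 2: factorization of cones.}
Let $(\theta,\thbar)$ be a cone over \bG with vertex $(A,a)$. A factorization of it through $(\pi,\pibar)$ is a morphism $(f,\fbar)\colon(A,a)\to(L,\ell)$ such that
\[ \pi f=\theta\qquad\text{and}\qquad(\pi\fbar)\circ(\pibar.Tf)=\thbar. \]
The first equation has a unique solution $f$. Since $\pibar.Tf\colon\theta^+\to\pi\ell.Tf$ is a rectification, Proposition~\ref{prop:universal}\ref{item:univ} and (L1) show that the second has a unique solution $\fbar\colon\ell.Tf\To fa$. If $w=p$, then $\thbar$ and $\pibar$ are invertible, and hence so are $\pi\fbar$ and $\fbar$. For tight $x$ we have $\pi_x\fbar=\thbar_x$ and $\pi_x\ell=g_D.T\pi_x$. Whiskering with $\pi_x$ therefore turns the axioms~\eqref{eq:lax} for $(f,\fbar)$ into those for $(\theta_x,\thbar_x)$, and so they hold by $(*)$.

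\textbf{Step 3: 2-cells and tightness.}
Consider a modification between the cones over \bG induced by $(f,\fbar)$ and $(f',\fbar')$. By (L1) it is $\pi\alpha$ for a unique 2-cell $\alpha\colon f\To f'$ of \bbK. For tight $x$, whiskering with $\pi_x$ turns the axiom~\eqref{eq:transf} for $\alpha$ into that for the $T$-transformation $\pi_x\alpha$. So $\alpha$ is a $T$-transformation by $(*)$, and $(\pi,\pibar)$ satisfies (L1).

Finally, suppose that the composite of $(f,\fbar)$ with $(\pi_x,\pibar_x)$ is tight for every tight $x$; that is, $\pi_xf$ is tight and $\pi_x\fbar$ is an identity. Then $f$ is tight by (L2) for $\pi$, and $\fbar$ is an identity by $(*)$. So $(\pi,\pibar)$ satisfies (L2) as well.
\end{proof}

\subsection{From limits to rectifications}
\label{sec:converse}

Let $S$ be the 2-monad on $\Cat\times\Cat$ given by
\[ S(A_0,A_1)=(A_0,\;A_0+A_1), \]
whose unit is given by the coproduct injection and whose multiplication identifies the two copies of $A_0$ in $A_0+A_0+A_1$. For an action $a$, and likewise for the 2-cell $\fbar$ of a lax morphism, the unit axiom determines everything except the restriction of the second component to the summand $A_0$, and the multiplication axiom is then automatic. So $S\bbAlg_w$ has the following description.
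\begin{itemize}
\item An object is a functor $a\colon A_0\to A_1$.
\item A morphism from $a$ to $b\colon B_0\to B_1$ is a triple $(f_0,f_1,\fbar)$ with $f_i\colon A_i\to B_i$ and $\fbar\colon bf_0\To f_1a$, invertible if $w=p$. It is tight when $\fbar$ is an identity. Composition is by pasting.
\item A 2-cell is a pair $\alpha_i\colon f_i\To f_i'$ with $\fbar'\circ b\alpha_0=\alpha_1a\circ\fbar$.
\end{itemize}
Comparing with \S\ref{sec:weak}, we see that an \sF-functor $\bbD\to S\bbAlg_w$ is the same thing as a weak transformation $\sigma\colon\Theta\lto\Psi$ between 2-functors $\bbD\to\Cat$. The underlying diagram $(\Theta,\Psi)$ always has a $\Phi$-weighted limit in $\Cat\times\Cat$, namely
\[ \bigl(\Nat(\Phi,\Theta),\;\Nat(\Phi,\Psi)\bigr), \]
whose leg at $x$ is the pair of evaluation functors $(\ev_x,\ev_x)$.

In the second half of the next proof we borrow two devices from~\cite[\S\S5.1, 5.4]{ls}: testing surjectivity against chaotic categories, and regarding a modification as a weak morphism of algebras.

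\begin{thm}\label{thm:converse}
If $U_w\colon S\bbAlg_w\to\Cat\times\Cat$ creates $\Phi$-weighted limits, then $\Phi$ is $w$-rigged.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:rigged}, we must show that rectifications exist and that $\Phi$ is tightly generated.

Regard a weak transformation $\sigma\colon\Phi\lto\Psi$ as a diagram in $S\bbAlg_w$. It has a limit, which after transport along an isomorphism lies over the limit just described. This consists of a functor
\[ \ell\colon\Nat(\Phi,\Phi)\to\Nat(\Phi,\Psi) \]
and legs $(\ev_x,\ev_x,\pibar_x)$, where $\pibar_x\colon\sigma_D.\ev_x\To\ev_x.\ell$. Since the legs form a tight cone, $\pibar_x$ is natural in $x$, is an identity for tight $x$, and satisfies
\[ \pibar_{ux}=(\Psi u.\pibar_x)\circ(\sigma_u.\ev_x). \]
Put $\theta=\ell(1_\Phi)$, and let $r_x\colon\sigma_x\to\theta_x$ be the component of $\pibar_x$ at $1_\Phi$. Then $r_x$ is natural in $x$, is an identity for tight $x$, and satisfies~\eqref{eq:modif}. So $r$ is a rectification of $\sigma$.

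For tight generation, call an element \emph{reachable} if it is $ux$ for some tight $x$. Take two copies of $\ob\Phi D$, identify the two copies of each reachable element, and let $\Psi D$ be the chaotic category on the resulting set, with exactly one morphism between any two objects. As reachable elements are closed under the action of \bbD, this defines a 2-functor $\Psi$. The two copies give strict transformations $\kappa_0,\kappa_1\colon\Phi\to\Psi$, which agree exactly on the reachable elements. There is a unique modification $\beta\colon\kappa_0\to\kappa_1$; it is invertible, and $\beta_x$ is an identity for tight $x$.

Write $N=\Nat(\Phi,\Psi)$. The triples $(\ev_x,\ev_x,1)$ form a tight cone with vertex $1_N\colon N\to N$ over the diagram $1_\Psi$. This cone lies over a limit, and so is a limit. Now $(\kappa_0,\kappa_1,\beta)$ is a morphism in $S\bbAlg_w$ from the identity functor of the terminal category to $1_N$. Its composite with the leg at $x$ has the 2-cell $\beta_x$, and so is tight when $x$ is. By (L2), $\beta$ is an identity. Hence $\kappa_0=\kappa_1$, and every element is reachable.
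\end{proof}

We have now proved the theorem of Lack and Shulman~\cite[Theorem~5.13]{ls}, which is the equivalence of the first three conditions below.

\begin{thm}\label{thm:main}
Let $w$ be $l$, $c$, or $p$. The following conditions on a weight $\Phi\colon\bbD\to\bbF$ are equivalent.
\begin{enumerate}
\item $\Phi$ is $w$-rigged.\label{item:m1}
\item $\Phi$-weighted limits are created by $U_w\colon T\bbAlg_w\to\bbK$ for every \sF-monad $T$ on every \sF-category \bbK.\label{item:m2}
\item The same holds for every 2-monad on every 2-category.\label{item:m3}
\item The same holds for the 2-monad $S$ on $\Cat\times\Cat$.\label{item:m4}
\end{enumerate}
\end{thm}
\begin{proof}
The implications \ref{item:m2}$\To$\ref{item:m3}$\To$\ref{item:m4} are specializations. For $w=l$ or $p$, Theorem~\ref{thm:lifting} gives \ref{item:m1}$\To$\ref{item:m2} and Theorem~\ref{thm:converse} gives \ref{item:m4}$\To$\ref{item:m1}. The case $w=c$ follows by Remark~\ref{rmk:duality}, since the isomorphism $(-)^{\mathrm{op}}\colon\Cat^{\mathrm{co}}\to\Cat$ identifies $S^{\mathrm{co}}$ with $S$.
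\end{proof}

\end{document}
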